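\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}

\title{Exact exponents of $T$-numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ooto proved that certain lacunary Laurent series over a finite field are $T$-numbers, and bounded their types.
We compute the Mahler and Koksma exponents $w_n$ and $w_n^*$, for every $n$, in a class which contains all transcendental series $\sum a_iT^{-p^i}$ with $a_i\in\F_q$.
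This gives the exact exponents and types of Ooto's series, explicit $T$-numbers of each type in $[1,\infty]$, and a criterion for $T$-numbers in terms of the $T$-adic Littlewood problem.
\end{abstract}

\maketitle

\section{Introduction}

Mahler \cite{Mahler32} sorted the real numbers into $A$-, $S$-, $T$- and $U$-numbers by means of exponents $w_n(\xi)$, which measure how small an integer polynomial of degree at most $n$ can be at $\xi$.
For a $T$-number these exponents are finite but not $O(n)$, and their order of growth is called the type.
Schmidt \cite{Schmidt70,Schmidt71} constructed real $T$-numbers, with any type in $[3,\infty]$; see \cite[Chapter 7]{Bugeaud04}.

Let $q$ be a power of a prime $p$.
Bundschuh \cite{Bundschuh78} carried the classification over to the field $\F_q((T^{-1}))$.
The first $T$-numbers in this field are due to Ooto \cite{Ooto19}, who obtained them as infinite sums of the algebraic series of Mahler \cite{Mahler49}.
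He gave upper and lower bounds for their exponents and types, and asked whether every type in $[1,\infty]$ occurs.
His examples settle the case of type $\infty$.
Bell and Bugeaud \cite{BB} later proved that Koksma's exponents $w_n^*$ satisfy
\begin{equation}\label{eq:BB}
w_n(\xi)-n+1\le w_n^*(\xi)\le w_n(\xi),
\end{equation}
so that they define the same classification.
Exact exponents in a bounded range of degrees have been obtained from continued fractions; see \cite{Ooto18,Thakur11}.

Ooto's series have the shape $\sum a_iT^{-r^i}$, where $r>1$ is a power of $p$ and $a_i\in\F_p$.
We determine all the exponents of every transcendental series of this shape.

\begin{thm}\label{thm:intro}
Let $(a_i)_{i\ge0}$ be a sequence over $\F_p$ which is not ultimately periodic, and put $\xi=\sum_{i\ge0}a_iT^{-r^i}$.
For $k\ge0$, let $\ell_k$ be the least integer $\ell$ such that, for all large $N$, the system
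\[
c_0a_i+c_1a_{i-1}+\dots+c_ka_{i-k}=0\qquad(N<i\le N+\ell)
\]
has no nonzero solution $(c_0,\dots,c_k)\in\F_p^{k+1}$; put $\ell_k=\infty$ if there is no such $\ell$.
Then
\[
w_n(\xi)=w_n^*(\xi)=r^{\ell_k}-1\qquad(r^k\le n<r^{k+1}).
\]
\end{thm}

For instance, the example in the introduction of \cite{Ooto19} is $\xi=\sum T^{-2^i}\in\F_2((T^{-1}))$, where $i$ runs over the positive integers of even $2$-adic valuation.
The results of \cite{Ooto19} and \eqref{eq:BB} place its type between $3$ and $18$.
We find that $w_1(\xi)=3$ and
\[
w_n(\xi)=w_n^*(\xi)=8^{2^j}-1\qquad(2^{2^j}\le n<2^{2^{j+1}},\ j\ge0),
\]
so the type is $3$.
We carry out the computation for all of Ooto's series.
Our main theorem also allows coefficients in $\F_q(T)$ of small height.
With this freedom we write down $T$-numbers of every type in $[1,\infty]$, which answers Ooto's question.

The lower bound for the exponents comes from roots of additive polynomials plus a constant, which generalize the approximants used in \cite{Ooto19}.
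For the upper bound we replace the Liouville inequality of \cite{Ooto19} by a zero estimate with the optimal leading constant (Proposition \ref{prop:zero}), and this is the main new ingredient.
Its proof uses products of additive series indexed by base-$r$ digits, as in the digit principle \cite{Conrad} and in the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras.
We pass from functions to numbers by the classical determinant argument of Siegel and Mahler (cf.\ \cite{Mahler32}).
Hankel determinants and Pad\'e approximants have been used before to compute $w_1$ for real numbers; see \cite{BHWY}.

Section \ref{sec:main} contains the definitions and statements, Section \ref{sec:pre} the zero estimate and some lemmas, and Section \ref{sec:proof} the proofs.
In Appendix \ref{sec:app} we apply the main theorem to the Carlitz exponential.

\section{Notation and Main results}\label{sec:main}

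Put $K=\F_q(T)$, and normalize the absolute value of $\F_q((T^{-1}))$ and of its algebraic closure by $|T|=q$.
For $P\in(\F_q[T])[X]$, let $H(P)$ be the largest absolute value of a coefficient.
For $\alpha$ algebraic over $K$, let $H(\alpha)$ be the height of its primitive minimal polynomial over $\F_q[T]$.
Given $\xi\in\F_q((T^{-1}))$, the exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the $w$ for which, respectively,
\[
0<|P(\xi)|\le H(P)^{-w},\qquad 0<|\xi-\alpha|\le H(\alpha)^{-w-1}
\]
has infinitely many solutions $P$ or $\alpha$ of degree at most $n$.
The $A$-numbers are the algebraic series.
A transcendental $\xi$ is a \emph{$U$-number} if some $w_n(\xi)$ is infinite, an \emph{$S$-number} if $w_n(\xi)=O(n)$, and a \emph{$T$-number} otherwise.
The \emph{type} and the \emph{$*$-type} of a $T$-number are
\[
t(\xi)=\limsup_{n\to\infty}\frac{\log w_n(\xi)}{\log n},\qquad
t^*(\xi)=\limsup_{n\to\infty}\frac{\log w_n^*(\xi)}{\log n}.
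\]

Throughout, $r>1$ is a power of $p$.
For $x\in K^\times$ in lowest terms, $h(x)$ is the larger of the degrees of its numerator and denominator, and $h(0)=0$.
We call a sequence $\by=(y_i)_{i\ge0}$ in $K$ \emph{$r$-admissible} if there are nonzero polynomials $B_i\in\F_q[T]$, of degrees $b_i\to\infty$, such that
\begin{equation}\label{eq:adm}
h(B_{i+1}/B_i^r)=o(b_i),\qquad h(B_iy_i)=o(b_i).
\end{equation}
Then $\sum y_i$ converges.
The basic example is $y_i=a_iT^{-r^i}$ with $a_i\in K$ and $h(a_i)=o(r^i)$.
For $N\ge k\ge0$ and $\ell\ge0$, consider the matrix
\[
Y(N,\ell,k)=\bigl(y_{i-j}^{r^j}\bigr)_{N<i\le N+\ell,\ 0\le j\le k}.
\]
Let $\ell_k=\ell_k(\by)$ be the least $\ell$ such that $Y(N,\ell,k)$ has rank $k+1$ for all large $N$, and $\ell_k=\infty$ if there is none.
The sequence $(\ell_k)$ is non-decreasing, and $\ell_k\ge k+1$.

\begin{thm}\label{thm:main}
Let $\by$ be $r$-admissible, let $\xi=\sum_{i\ge0}y_i$, and let $k\ge0$.
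If $\ell_k<\infty$, then $\xi$ is not algebraic of degree less than $r^{k+1}$, and
\begin{equation}\label{eq:main}
w_n(\xi)=w_n^*(\xi)=r^{\ell_k}-1\qquad(r^k\le n<r^{k+1}).
\end{equation}
If $\ell_k=\infty$, then \eqref{eq:main} holds unless $\xi$ is algebraic of degree at most $r^k$.
\end{thm}

The class and the type can be read off at once.

\begin{cor}\label{cor:class}
Suppose that all $\ell_k$ are finite.
If $\ell_k-k$ is bounded, then $\xi$ is an $S$-number.
Otherwise $\xi$ is a $T$-number, and $t(\xi)=t^*(\xi)=\limsup_{k\to\infty}\ell_k/k$.
\end{cor}

We turn to Ooto's series.
Let $\bfm=(m_j)_{j\ge0}$ be a sequence of integers with $m_0=1$ and $m_j\ge2$ for $j\ge1$. Put
\[
M_j=m_0m_1\cdots m_j,\qquad \xi(r,\bfm)=\sum_{j\ge0}\sum_{i\ge1}T^{-r^{iM_j}}.
\]
Theorems 2.1 and 2.2 of \cite{Ooto19} show that this is a $T$-number with
\[
\limsup_{j\to\infty}(2m_j-1)\le t^*(\xi(r,\bfm))\le\limsup_{j\to\infty}(m_j+2m_jm_{j+1}\cdots m_{j+p}),
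\]
where the product may be shortened to $m_jm_{j+1}$ if $m_j\ge3$ for large $j$.
Let $L_j$ be the degree of the denominator, in lowest terms, of
\[
\Phi_j(x)=\sum_{s=0}^j\frac1{1-x^{M_s}}\in\F_p(x).
\]
We have $L_0=1$ and $L_j\le M_j$, and considering $\Phi_{j+1}-\Phi_j$ gives $L_{j+1}\ge M_{j+1}-L_j\ge M_j$.
Thus $(L_j)$ is non-decreasing and unbounded.

\begin{thm}\label{thm:ooto}
The series $\xi=\xi(r,\bfm)$ satisfies
\[
w_n(\xi)=w_n^*(\xi)=\begin{cases}
r^2-1&\text{if }1\le n<r,\\
r^{2M_{j+1}-L_j}-1&\text{if }r^{L_j}\le n<r^{L_{j+1}},
\end{cases}
\]
and
\[
t(\xi)=t^*(\xi)=\limsup_{j\to\infty}\frac{2M_{j+1}}{L_j}-1.
\]
Moreover, every nonzero $P\in(\F_q[T])[X]$ of degree at most $n$ satisfies
\begin{equation}\label{eq:measure}
|P(\xi)|>q^{-rn(w_n(\xi)+1)}H(P)^{-w_n(\xi)}.
\end{equation}
\end{thm}

\begin{ex}
Let $m_j=m$ for all $j\ge1$.
If $p\mid m$, the last term of $\Phi_j$ has poles of higher order than the other terms. Hence $L_j=m^j$, and the type is $2m-1$.

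If $p\nmid m$, let $e\ge2$ be minimal with $p\mid 1+m+\dots+m^{e-1}$.
Let $\zeta^{m^j}=1$, and let $i$ be minimal with $\zeta^{m^i}=1$.
The residue of $\Phi_j$ at $\zeta$ is $-\zeta(m^{-i}+\dots+m^{-j})$, which vanishes exactly when $e\mid j-i+1$.
Each $i\ge1$ belongs to $m^i-m^{i-1}$ roots $\zeta$, so $L_j/m^j$ tends to $1-(m-1)/(m^e-1)$.
The type is therefore
\[
2m-1+\frac{2(m-1)}{m^{e-1}-1}.
\]
So, for constant $m$, Ooto's lower bound is the true value if and only if $p\mid m$.
\end{ex}

The series $\xi(r,\bfm)$ all have type at least $3$.
To reach every type, we show that the evident conditions on $(\ell_k)$ are the only ones.
Let $(\mu_k)_{k\ge0}$ be a non-decreasing sequence of integers with $\mu_k\ge k+1$.
List the monic irreducible polynomials of $\F_q[T]$ as $\pi_0,\pi_1,\dots$, in order of non-decreasing degree.
For $\nu\ge1$ let $m(\nu)$ be the $2$-adic valuation of $\nu$, and put $\mathcal N=\{\nu\ge1:2\mu_{m(\nu)}\le\nu\}$.
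With $\nu$ ranging over $\mathcal N$ and $m=m(\nu)$, define
\begin{equation}\label{eq:def}
a_i=\begin{cases}
0&\text{if }\nu^2<i<\nu^2+\mu_m\text{ and }m=0,\\
a_{i-m}^{r^m}&\text{if }\nu^2<i<\nu^2+\mu_m\text{ and }m\ge1,\\
\pi_i^{-i}&\text{if }i=\nu^2+\mu_m,\\
\pi_i^{-1}&\text{for all other }i\ge0.
\end{cases}
\end{equation}

\begin{thm}\label{thm:types}
The series $\xi=\sum_{i\ge0}a_iT^{-r^i}$ given by \eqref{eq:def} satisfies
\[
w_n(\xi)=w_n^*(\xi)=r^{\mu_k}-1\qquad(k\ge0,\ r^k\le n<r^{k+1}).
\]
For $t\in[1,\infty)$, the choices $\mu_k=\lfloor tk+\sqrt k\rfloor+\varepsilon_k$ with $\varepsilon_k\in\{1,2\}$ give uncountably many $T$-numbers with $t(\xi)=t^*(\xi)=t$.
The choices $\mu_k=k^2+\varepsilon_k$ do the same for $t=\infty$.
\end{thm}

This solves \cite[Problem 2.3]{Ooto19}.

Finally we describe which sequences of constant coefficients give $T$-numbers.
Let $\|\Theta\|$ be the distance from $\Theta\in\F_q((T^{-1}))$ to $\F_q[T]$.
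The $T$-adic Littlewood problem of de Mathan and Teuli\'e \cite{MT} asks whether
\begin{equation}\label{eq:LC}
\inf\bigl\{|Q|\,\|T^NQ\Theta\|:N\ge0,\ 0\ne Q\in\F_q[T]\bigr\}=0.
\end{equation}
Series $\Theta$ violating \eqref{eq:LC} exist in characteristic $3$ \cite{ANL}, and indeed in every odd characteristic \cite{LS}.
A sequence is \emph{recurrent} if each word occurring in it occurs infinitely often.

\begin{thm}\label{thm:words}
Let $\ba=(a_i)_{i\ge0}$ be a sequence over $\F_q\cap\F_r$ which is not ultimately periodic, and put $\xi=\sum_{i\ge0}a_iT^{-r^i}$.
\begin{enumerate}
\item $\xi$ is a $U$-number if and only if all powers of some nonempty word occur in $\ba$.
\item Suppose that $\xi$ is not a $U$-number and that $\ba$ is recurrent. Then $\xi$ is a $T$-number if $\Theta=\sum_{i\ge0}a_iT^{-i}$ satisfies \eqref{eq:LC}, and an $S$-number if it does not.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sturm}
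For every irrational real number $\theta>1$, the series $\sum_{i\ge1}T^{-r^{\lfloor i\theta\rfloor}}$ is a $T$-number.
\end{cor}

\section{Preliminaries}\label{sec:pre}

We begin with the zero estimate. Here $\ord$ is the order of vanishing at $z=0$.

\begin{prop}\label{prop:zero}
Let $E$ be a field of characteristic $p$ and $F(z)=\sum_{i\ge0}f_iz^{r^i}\in E[[z]]$.
Let $k\ge0$ and $\ell\ge1$ be integers such that the matrix $(f_{i-j}^{r^j})_{N<i\le N+\ell,\,0\le j\le k}$ has rank $k+1$ for every $N\ge k$.
If $P\in E[z,X]$ is nonzero, $\deg_zP\le d$ and $\deg_XP<r^{k+1}$, then
\[
\ord P(z,F(z))<r^\ell(d+r^{k+1}).
\]
\end{prop}

\begin{proof}
For an integer $e\ge0$ with base-$r$ digits $e_0,e_1,\dots$, put $s(e)=\sum e_j$.
For a tuple $u=(u_0,u_1,\dots)$ in a commutative ring, put $u^{[e]}=\prod_ju_j^{e_j}$.
Choose $L\ge k$ with $d<r^{L+1}$, and let
\[
R=E[x_0,\dots,x_{L+\ell}]/(x_0^r,\dots,x_{L+\ell}^r).
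\]
The monomials $x^{[e]}$ with $e<r^{L+\ell+1}$ form a basis of $R$.
For $0\ne g\in R$, let $\omega(g)$ be the least $e$ such that $x^{[e]}$ occurs in $g$.
Because $r$ is a power of $p$, the $r$th power of every linear form is zero in $R$.

\emph{Step 1: passage to $R$.}
Define series $U_j$ and linear forms $u_j$ by
\begin{alignat*}{3}
U_j&=F^{r^j}=\sum_{i\ge j}f_{i-j}^{r^j}z^{r^i},\qquad&u_j&=\sum_{i=j}^{L+\ell}f_{i-j}^{r^j}x_i\qquad&&(0\le j\le k),\\
U_{k+1+i}&=z^{r^i},&u_{k+1+i}&=x_i&&(0\le i\le L).
\end{alignat*}
We have $z^aF^b=U^{[b+ar^{k+1}]}$ for $a\le d$ and $b<r^{k+1}$. Hence
\[
P(z,F)=\sum_{e<(d+1)r^{k+1}}c_eU^{[e]},
\]
where the $c_e$ are the coefficients of $P$.
Let $D$ be the largest value of $s(e)$ with $c_e\ne0$, and put $g=\sum_{s(e)=D}c_eu^{[e]}$. This element is homogeneous of degree $D$.

The series $U^{[e]}$ is a product of $s(e)$ series whose exponents are powers of $r$.
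A sum of fewer than $D$ powers of $r$ has digit sum less than $D$.
A sum $r^{i_1}+\dots+r^{i_D}$ has digit sum $D$ exactly when no exponent appears $r$ or more times.
For exponents at most $L+\ell$, this is also the condition for $x_{i_1}\cdots x_{i_D}\ne0$.
It follows that, for $e'<r^{L+\ell+1}$ with $s(e')=D$, the coefficient of $z^{e'}$ in $P(z,F)$ equals that of $x^{[e']}$ in $g$.
So it suffices to prove that $g\ne0$ and $\omega(g)<r^\ell(d+r^{k+1})$.

\emph{Step 2: elimination.}
The \emph{index} of a nonzero linear form is the least $i$ such that $x_i$ occurs in it.
For $k\le N\le L$, every nontrivial linear combination of $u_0,\dots,u_{k+1+N}$ is nonzero and has index at most $N+\ell$.
Indeed, if it involves one of $u_0,\dots,u_k$, the rank hypothesis shows that some $x_i$ with $N<i\le N+\ell$ occurs in it.
Otherwise it is a nontrivial combination of $x_0,\dots,x_N$.

Choose $v_j$ of maximal index $\iota(j)$ in $u_j+Eu_0+\dots+Eu_{j-1}$.
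By maximality the numbers $\iota(j)$ are distinct, and we have just seen that
\begin{equation}\label{eq:index}
\iota(j)\le k+\ell\quad(j\le2k+1),\qquad \iota(k+1+N)\le N+\ell\quad(k<N\le L).
\end{equation}
We have $u_j\in v_j+Ev_0+\dots+Ev_{j-1}$ and $v_j^r=0$.
Expanding the product, we see that $u^{[e]}-v^{[e]}$ is a linear combination of the $v^{[e']}$ with $e'<e$.
Thus $g$ is a nontrivial linear combination of the $v^{[e]}$ with $e<(d+1)r^{k+1}$.

Since $\iota$ is injective, the monomial $\prod_jx_{\iota(j)}^{e_j}$ is nonzero in $R$. Hence $v^{[e]}\neq0$ and $\omega(v^{[e]})=\sum_je_jr^{\iota(j)}$.
These values are distinct for distinct $e$.
Therefore $g\ne0$, and $\omega(g)=\omega(v^{[e]})$ for some $e<(d+1)r^{k+1}$.
Now \eqref{eq:index} gives
\[
\omega(g)<r^{k+\ell+1}+r^\ell\sum_{N>k}e_{k+1+N}r^N\le r^{k+\ell+1}+r^\ell d.\qedhere
\]
\end{proof}

Next, let $\by$ be $r$-admissible, and put $\xi=\sum y_i$ and $\xi_N=y_0+\dots+y_N$.
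An element of $K$ depending on $N$ is called \emph{small} if its height $h$ is $o(b_N)$ as $N\to\infty$.
A small element has absolute value at most $q^{o(b_N)}$.
Both $h(x\pm x')$ and $h(xx')$ are at most $h(x)+h(x')$, and $h(1/x)=h(x)$.
So Cramer's rule, followed by clearing denominators, gives the following.

\begin{lem}\label{lem:kernel}
The kernel of a matrix of bounded size with small entries has a basis of vectors whose entries are small and lie in $\F_q[T]$.
\end{lem}

\begin{lem}\label{lem:small}
We have $b_{N+1}=(r+o(1))b_N$ and $|\xi-\xi_{N-1}|\le q^{-(1+o(1))b_N}$.
For fixed $i\ge0$, the elements $B_{N+i}/B_N^{r^i}$ and $y_{N+i}B_N^{r^i}$ are small.
The denominator of $B_N\xi_N$ has degree $o(b_N)$.
\end{lem}

\begin{proof}
All but the last assertion follow directly from \eqref{eq:adm}.
Let $\delta_N$ be the degree in question. The identity
\[
B_N\xi_N=B_Ny_N+(B_N/B_{N-1}^r)\,B_{N-1}^{r-1}\,(B_{N-1}\xi_{N-1})
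\]
shows that $\delta_N\le\delta_{N-1}+o(b_N)$.
As $b_N$ grows geometrically, summation gives $\delta_N=o(b_N)$.
\end{proof}

For a polynomial $Q=\sum_{e=0}^kc_ex^e$ and a sequence $\ba$, we write $(Q*\ba)_i=\sum_{e=0}^kc_ea_{i-e}$.

\begin{lem}\label{lem:const}
Let $\ba$ be a sequence over a subfield $\F$ of $\F_q\cap\F_r$, and put $y_i=a_iT^{-r^i}$.
\begin{enumerate}
\item $Y(N,\ell,k)$ has rank at most $k$ if and only if $Q*\ba$ vanishes on $N<i\le N+\ell$ for some nonzero $Q\in\F[x]$ of degree at most $k$.
We have $\ell_k>\ell$ if and only if a single such $Q$ does this for infinitely many $N$.
\item If $\ba$ is not ultimately periodic, then $\sum y_i$ is transcendental.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y_{i-j}^{r^j}=a_{i-j}T^{-r^i}$, so $Y(N,\ell,k)$ has the same rank as the matrix $(a_{i-j})$ over $\F$. There are finitely many $Q$ of degree at most $k$, and (1) follows.
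By Christol's theorem \cite{CKMR}, the $n$th coefficient of an algebraic series is produced by a finite automaton from the base-$p$ digits of $n$.
The output of an automaton on the words $10\cdots0$ is ultimately periodic, and this gives (2).
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The upper bound.}
Suppose that $\ell=\ell_k$ is finite, and put $n=r^{k+1}-1$, $W=r^\ell$ and $\eta_N=\xi-\xi_{N-1}$.
Fix an integer $d\ge0$ and let $M=W(d+n+1)$.
We claim that, for all large $N$, every nonzero $Q\in(\F_q[T])[X]$ with $\deg Q\le n$ and $H(Q)\le q^{db_N}$ satisfies
\begin{equation}\label{eq:claim}
|Q(\eta_N)|\ge q^{-(M-d)b_N}.
\end{equation}

Put $f_{N,i}=y_{N+i}B_N^{r^i}$ and $F_N(z)=\sum_{i\ge0}f_{N,i}z^{r^i}\in K[[z]]$.
Since $f_{N,i-j}^{r^j}=B_N^{r^i}y_{N+i-j}^{r^j}$, the series $F_N$ satisfies the hypothesis of Proposition \ref{prop:zero} for large $N$.
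Consider the $K[z]$-module
\[
\Lambda=\{P\in K[z,X]:\deg_XP\le n,\ \ord P(z,F_N(z))\ge M\}\subset K[z]^{n+1}.
\]
The quotient $K[z]^{n+1}/\Lambda$ is isomorphic to $K[z]/(z^M)$. So $\Lambda$ has rank $n+1$, and the determinant of any basis lies in $K^\times z^M$.
Take a basis whose degrees $d_0\le\dots\le d_n$ in $z$ have minimal sum.
Its leading coefficient vectors are linearly independent, since a relation among them would allow us to lower one degree.
Hence $d_0+\dots+d_n=M$.
Proposition \ref{prop:zero} shows that $d_0\ge d+1$.

The elements of $\Lambda$ of degree at most $d_j$ in $z$ span a space of dimension at least $j+1$ over $K(z)$.
They form the kernel of a matrix over $K$ of bounded size, with small entries by Lemma \ref{lem:small}.
By Lemma \ref{lem:kernel} we can therefore choose successively $P_0,\dots,P_n\in\Lambda$, linearly independent over $K(z)$, with $\deg_zP_j\le d_j$ and with small coefficients in $\F_q[T]$.
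Their determinant is a nonzero multiple of $z^M$ of degree at most $M$, so it does not vanish at $z=1/B_N$.
Thus the polynomials
\[
G_j(X)=B_N^{d_j}P_j(1/B_N,X)\in(\F_q[T])[X]\qquad(0\le j\le n)
\]
are linearly independent over $K$. They satisfy
\begin{equation}\label{eq:G}
H(G_j)\le q^{(d_j+o(1))b_N},\qquad|G_j(\eta_N)|\le q^{(d_j-M+o(1))b_N}.
\end{equation}
The first bound is clear. For the second, put $\tilde F(z)=\sum_{i<M}f_{N,i}z^{r^i}$.
The polynomial $P_j(z,\tilde F(z))$ has bounded degree and small coefficients, and is divisible by $z^M$.
Moreover $|\eta_N|\le1$, and $\eta_N-\tilde F(1/B_N)=\xi-\xi_{N+M-1}$ has absolute value at most $q^{-Mb_N}$ for large $N$. This gives \eqref{eq:G}.

For some $s$, the polynomials $Q$ and $G_j$ $(j\ne s)$ are linearly independent.
The determinant of their coefficients is a nonzero element of $\F_q[T]$.
It is unchanged if the column of constant terms is replaced by the column of values at $\eta_N$.
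By \eqref{eq:G},
\[
1\le q^{(M-d_s+o(1))b_N}\max\bigl(|Q(\eta_N)|,\,H(Q)q^{-Mb_N}\bigr),
\]
uniformly in $Q$.
As $d_s\ge d+1$, the maximum exceeds $q^{-(M-d)b_N}$ for large $N$.
Its second term does not, and \eqref{eq:claim} follows.

Now fix an integer $L\ge1$.
Let $P\in(\F_q[T])[X]$ have degree at most $n$ and large height $q^\rho$, and let $N$ be maximal with $Lb_N\le\rho$.
Then $\rho<L(r+1)b_N$.
By Lemma \ref{lem:small}, the denominator $C$ of $\xi_{N-1}$ satisfies $\max(|C|,|C\xi_{N-1}|)\le q^{b_N}$.
Hence $Q(X)=C^nP(X+\xi_{N-1})$ lies in $(\F_q[T])[X]$, and $H(Q)\le q^{db_N}$ with $d=\lceil\rho/b_N\rceil+n$.
Since $d$ takes only finitely many values, \eqref{eq:claim} applies once $\rho$ is large. It gives
\[
-\log_q|P(\xi)|\le\bigl((W-1)d+W(n+1)+n\bigr)b_N\le\Bigl(W-1+\frac{2W(n+1)}L\Bigr)\rho.
\]
In particular $P(\xi)\ne0$.
Multiplying by a power of $T$, we see that no nonzero polynomial of degree at most $n$ vanishes at $\xi$.
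Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:upper}
w_{r^{k+1}-1}(\xi)\le r^{\ell_k}-1.
\end{equation}

\emph{The lower bound.}
We now allow $\ell_k=\infty$. In either case we may assume that $\xi$ is not algebraic of degree at most $r^k$.
Let $\ell$ be an integer with $1\le\ell\le\ell_k$.
Let $k'\le k$ be minimal such that the columns of $Y(N,\ell-1,k')$ are dependent for infinitely many $N$.
For these $N$, Lemma \ref{lem:kernel} provides a nonzero kernel vector $(c_0,\dots,c_{k'})$ with small entries in $\F_q[T]$, because the matrix has small entries after row $i$ is multiplied by $B_i$.

We have $c_0\ne0$ for large $N$. This is clear if $k'=0$.
If $k'\ge1$, the last $k'$ columns arise from $Y(N-1,\ell-1,k'-1)$ by raising each entry to the $r$th power, so they are independent by the minimality of $k'$.

Put $A(X)=\sum_{j=0}^{k'}c_j(X-\xi_{N-j})^{r^j}$.
The terms with $i<N+\ell$ vanish in
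\[
A(\xi)=\sum_{i>N}\sum_{j=0}^{k'}c_jy_{i-j}^{r^j},
\]
so $|A(\xi)|\le q^{-(r^\ell+o(1))b_N}$ by Lemma \ref{lem:small}.
For large $N$, the map
\[
Z\longmapsto-c_0^{-1}\Bigl(A(\xi)+\sum_{j=1}^{k'}c_jZ^{r^j}\Bigr)
\]
is therefore a contraction of the disc $|Z|\le|A(\xi)|$ of $\F_q((T^{-1}))$.
Its fixed point $Z$ gives a root $\alpha_N=\xi+Z$ of $A$, of degree at most $r^k$.

By Lemma \ref{lem:small}, the denominator of $B_N\xi_{N-j}^{r^j}=(B_N/B_{N-j}^{r^j})(B_{N-j}\xi_{N-j})^{r^j}$ has degree $o(b_N)$.
Also $|\xi_N|$ is bounded.
So a nonzero scalar multiple of $A$ lies in $(\F_q[T])[X]$ and has height at most $q^{(1+o(1))b_N}$.
By Gauss's lemma and the multiplicativity of $H$, we obtain
\[
H(\alpha_N)\le q^{(1+o(1))b_N},\qquad0<|\xi-\alpha_N|\le q^{-(r^\ell+o(1))b_N}.
\]
The second estimate shows that infinitely many $\alpha_N$ are distinct.
Thus $w_{r^k}^*(\xi)\ge r^\ell-1$, and so $w_{r^k}^*(\xi)\ge r^{\ell_k}-1$.
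Both exponents are non-decreasing in $n$, and $w_n^*\le w_n$ by \eqref{eq:BB}.
Together with \eqref{eq:upper}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ooto}]
We have $\xi=\sum a_iT^{-r^i}$, where $a_0=0$ and, for $i\ge1$, $a_i\in\F_p$ is the number of $s\ge0$ with $M_s\mid i$.
We compute $\ell_k$ by Lemma \ref{lem:const}.
Of two consecutive terms of $\ba$ at least one equals $1$, and $a_i=0$ whenever $M_{p-1}\mid i$ and $M_p\nmid i$.
Hence $\ell_0=2$.

Let $L_j\le k<L_{j+1}$ and $M=M_{j+1}$, so that $k<M$.
For $i\in\Z$, let $a_i^{(j)}\in\F_p$ be the number of $s\le j$ with $M_s\mid i$.
The sequence $\ba^{(j)}$ has period $M_j$, and $\sum_{i\ge0}a_i^{(j)}x^i=\Phi_j(x)$.
So $Q*\ba^{(j)}=0$ if and only if $Q$ is divisible by the denominator $Q_j$ of $\Phi_j$.

Put $\beta_0=0$, and for $\nu\ge1$ let $\beta_\nu\in\F_p$ be the number of $s>j$ with $M_s\mid\nu M$.
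As before, at least one of $\beta_\nu,\beta_{\nu+1}$ equals $1$, and $\beta_\nu=0$ infinitely often.
Let $Q=\sum c_ex^e\in\F_p[x]$ be nonzero of degree at most $k$.
For $i=\nu M+e>k$ with $0\le e<M$, we have
\begin{equation}\label{eq:conv}
(Q*\ba)_i=(Q*\ba^{(j)})_i+\beta_\nu c_e.
\end{equation}
If $Q=Q_j$, $\nu\ge2$ and $\beta_\nu=0$, this vanishes for $(\nu-1)M+L_j<i<(\nu+1)M$.
Hence $\ell_k\ge2M-L_j$.

For the reverse inequality, suppose that $Q*\ba$ vanishes on a set $J$ of $2M-L_j$ consecutive integers greater than $k$.

Assume first that $Q*\ba^{(j)}=0$.
Let $e'$ and $e''$ be the least and the greatest $e$ with $c_e\ne0$.
Since $Q_j\mid Q$ and $Q_j(0)\ne0$, we have $e''-e'\ge L_j$.
By \eqref{eq:conv}, $Q*\ba$ is nonzero at $\nu M+e'$ and $\nu M+e''$ whenever $\beta_\nu\ne0$.
As $\beta_1=1$ and no two consecutive $\beta_\nu$ vanish, every run of zeros has length at most $2M-L_j-1$. This is a contradiction.

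Assume next that $Q*\ba^{(j)}\ne0$.
Since $2M-L_j\ge M+M_j$, there is $i=\nu M+e$ with $i,i+M\in J$ and $(Q*\ba^{(j)})_i\ne0$.
Then \eqref{eq:conv} gives $\beta_\nu c_e=\beta_{\nu+1}c_e\ne0$, which forces $\beta_\nu=\beta_{\nu+1}=1$.
Consequently $Q*\ba$ agrees with $Q*\ba^{(j+1)}$ on $[i,i+M]$.
The latter sequence has period $M$, so it vanishes identically. This contradicts $\deg Q<L_{j+1}$.

We have shown that $\ell_k=2M_{j+1}-L_j$, and Theorem \ref{thm:main} gives the exponents.
On the range $L_j\le k<L_{j+1}$, the quotient $\ell_k/k$ has maximum $2M_{j+1}/L_j-1\ge3$.
If this range is empty, then $M_{j+1}/L_j<M_{j+2}/L_{j+1}$, so such $j$ do not affect the upper limit.
Corollary \ref{cor:class} now gives the type.

The argument also shows that $Y(N,\ell_k,k)$ has rank $k+1$ for every $N\ge k$.
Let $r^k\le n<r^{k+1}$ and $H(P)=q^d$.
Proposition \ref{prop:zero}, applied to $T^{-d}P$ with $E=\F_q$ and $z=T^{-1}$, yields $\log_q|P(\xi)|>d-r^{\ell_k}(d+r^{k+1})$.
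This implies \eqref{eq:measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
For $\nu\in\mathcal N$ and $m=m(\nu)$, call $J_\nu=\{i:\nu^2<i<\nu^2+\mu_m\}$ a \emph{block}.
Since $m<\mu_m\le\nu/2$, the intervals $(\nu^2-m,\nu^2+\mu_m]$ are disjoint, and the gaps between them tend to infinity.
If $i\in J_\nu$ and $m\ge1$, then
\[
a_i=\pi_{i'}^{-r^{i-i'}},\qquad\text{where }\nu^2-m<i'\le\nu^2\text{ and }i'\equiv i\pmod m.
\]
Here $i-i'<2\mu_m\le\sqrt i$.
As $\deg\pi_i\le i+1$, we obtain $h(a_i)=o(r^i)$, so $y_i=a_iT^{-r^i}$ is $r$-admissible.
By Theorem \ref{thm:main} and Corollary \ref{cor:class}, all assertions will follow from $\ell_k=\mu_k$.
(The displayed choices of $(\mu_k)$ are non-decreasing, and different choices give different exponents.)

There are infinitely many $\nu\in\mathcal N$ with $m(\nu)=k$.
For these, column $0$ of $Y(\nu^2,\mu_k-1,k)$ is zero if $k=0$, and equals column $k$ if $k\ge1$.
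Hence $\ell_k\ge\mu_k$.

For the converse, put $\Delta(N,n)=\det(a_{N+i-j}^{r^j})_{0\le i,j<n}$ for $N\ge n\ge1$.
Up to a nonzero factor, this is $\det Y(N-1,n,n-1)$.
We prove two facts.

(a) \emph{If $N$ lies in no block, or if $N\in J_\nu$ and $n\le m(\nu)$, then $\Delta(N,n)\ne0$.}

In both cases $a_N$ is a negative power of an irreducible polynomial $\pi$.
For $|N'-N|<n$, either $a_{N'}$ is $\pi$-integral, or $N'\ge N$ and $a_{N'}=a_N^{r^{N'-N}}$.
After row $i$ is divided by $a_N^{r^i}$, the matrix is therefore $\pi$-integral, and modulo $\pi$ it is triangular with diagonal entries $1$.

(b) \emph{Fix $n$. If $N$ is large, $N\in J_\nu$ and $\mu_{m(\nu)}\le n$, then $\Delta(N,n)\ne0$.}

Put $N'=\nu^2+\mu_{m(\nu)}$, $s=N'-N$ and $\pi=\pi_{N'}$. Then $1\le s<n$.
The entries in the positions $(j+s,j)$ are powers of $a_{N'}=\pi^{-N'}$, and all other entries are $\pi$-integral.
So $\Delta(N,n)$ is a polynomial in $a_{N'}$ with $\pi$-integral coefficients.
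The coefficient of the highest possible power is, up to sign, the minor formed by the first $s$ rows and the last $s$ columns, namely
\[
\Gamma=\Delta(N'-n,s)^{r^{n-s}}.
\]
We have $\nu^2-n<N'-n\le\nu^2$, so $N'-n$ lies in no block when $N$ is large. Thus $\Gamma\ne0$ by (a).
The nonzero entries of this minor are powers of polynomials $\pi_i$ with $i<N'$, and their exponents are bounded in terms of $r$ and $n$.
Hence $h(\Gamma)=O(\deg\pi)$, and the $\pi$-adic valuation of $\Gamma$ is bounded.
Once $N'$ exceeds this bound, the leading term of $\Delta(N,n)$ has smaller $\pi$-adic valuation than every other term. This proves (b).

Now fix $k$ and let $N$ be large.
If $N\in J_\nu$ with $m(\nu)\le k$, then $\Delta(N,\mu_k)\ne0$ by (b).
Otherwise $\Delta(N,k+1)\ne0$ by (a).
Since $\mu_k\ge k+1$, in both cases $Y(N-1,\mu_k,k)$ has rank $k+1$.
Hence $\ell_k\le\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
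We use Lemma \ref{lem:const}.
The series $\xi$ is transcendental, so by Theorem \ref{thm:main} it is a $U$-number exactly when some $\ell_k$ is infinite.
This means that $Q*\ba$ has arbitrarily long runs of zeros for some $Q\ne0$.
Over a finite field, $Q$ divides some $x^s(1-x^e)$ with $e\ge1$, so we may take $Q=1-x^e$.
There are only finitely many words of length $e$, and (1) follows.

Let $Q=\sum_{j=0}^kc_jT^{k-j}\in\F_q[T]$ and $N\ge k$.
For $i>N$, the coefficient of $T^{N-i}$ in $T^{N-k}Q\Theta$ is $\sum_jc_ja_{i-j}$.
Thus $\|T^{N-k}Q\Theta\|<q^{-\ell}$ if and only if $(c_j)$ lies in the kernel of $Y(N,\ell,k)$.
When $\ba$ is recurrent, this happens for infinitely many $N$ as soon as it happens for one.
Hence the minimum of $\|T^NQ\Theta\|$ over $N\ge0$ and nonzero $Q$ of degree at most $k$ is $q^{-\ell_k}$.
The infimum in \eqref{eq:LC} is therefore $\inf_kq^{k-\ell_k}$, and Corollary \ref{cor:class} gives (2).
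\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sturm}]
Put $\gamma=1/\theta$, and let $I$ be the arc $[0,\gamma)$ of $\mathbb R/\Z$.
The series equals $\sum_{i\ge0} a_iT^{-r^i}$, where $a_i=1$ if $(i+1)\gamma\in I$ and $a_i=0$ otherwise.
For $k\ge1$, we have $a_i\ne a_{i-k}$ exactly when $(i+1)\gamma$ lies in the symmetric difference of $I$ and $I+k\gamma$.
This set has nonempty interior, so these $i$ occur with bounded gaps.
By Theorems \ref{thm:words}(1) and \ref{thm:main}, all $\ell_k$ are finite.
The density of these $i$ is at most $2\operatorname{dist}(k\gamma,\Z)$ by equidistribution, and at least $1/\ell_k$ by Lemma \ref{lem:const}.
Hurwitz's theorem gives infinitely many $k$ with $\operatorname{dist}(k\gamma,\Z)<1/(\sqrt5k)$, and then $\ell_k>\sqrt5k/2$.
So $\ell_k-k$ is unbounded, and Corollary \ref{cor:class} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
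The sequence $y_i=a_iT^{-r^i}$ is $r$-admissible.
By Lemma \ref{lem:const}, its sum is transcendental and the two definitions of $\ell_k$ agree.
The result is thus a case of Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Values of the Carlitz exponential}\label{sec:app}

The Carlitz exponential is $e_C(z)=\sum_{i\ge0}z^{q^i}/D_i$, where $D_0=1$ and $D_i=(T^{q^i}-T)D_{i-1}^q$.
Thakur \cite{Thakur11} computed the exponent of rational approximation of $e_C(1)$, and gave a lower bound for quadratic approximation.
Theorem \ref{thm:main} covers all degrees, and yields a counterpart of Popken's theorem \cite{Popken} that $e$ is an $S$-number.

\begin{prop}
For $\gamma\in K^\times$ and $q^k\le n<q^{k+1}$, we have
\[
w_n(e_C(\gamma))=w_n^*(e_C(\gamma))=q^{k+1}-1.
\]
In particular, $e_C(\gamma)$ is an $S$-number.
\end{prop}

\begin{proof}
Put $y_i=\gamma^{q^i}/D_i$ and $B_i=D_i$.
Then $b_i=iq^i$, while both heights in \eqref{eq:adm} are $O(q^i)$ for $r=q$. So $\by$ is $q$-admissible.
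We have
\[
y_{i-j}^{q^j}=y_i\prod_{s=0}^{j-1}(T^{q^i}-T^{q^s}).
\]
The product is the value at $T^{q^i}$ of a monic polynomial of degree $j$ which does not depend on $i$.
Hence $\det Y(N,k+1,k)$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $T^{q^i}$, $N<i\le N+k+1$.
Thus $\ell_k=k+1$.
\end{proof}

\end{document}
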